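# Strict quantization of all polynomial Poisson structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every polynomial Poisson structure on $\mathbb R^d$ has a strict deformation quantization on the Fréchet space of all analytic functions with infinite radius of convergence. For a nonzero Poisson structure, every star product with polynomial coefficients is equivalent to one which terminates on polynomials and extends continuously to this space for every real value of $\hbar$.

The extended products depend smoothly on $\hbar$ and can be chosen compatible with complex conjugation. On a smaller Fréchet space the same star product converges for all $\hbar\in\mathbb C$.

## 1 Introduction

Kontsevich's theorem [Ko03] provides a formal star product $f\star g=\sum_n t^nB_n(f,g)$ on every Poisson manifold, but no way of replacing $t$ by a number $\hbar$. The approach of Beiser and Waldmann [BW] to this problem has two steps. One first finds a subalgebra on which the series converges, on $\mathbb R^d$ usually the polynomials $\mathcal P$. One then seeks a topology in which the evaluated product is continuous and whose completion is large. For constant and linear Poisson structures this was done in [Wa, ESW].

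Barmeier and Schmitt [BS] treated nonlinear structures. Their general theorem concerns combinatorial star products with holomorphic coefficients. It requires a quadratic bound on the number of reordering steps and a linear bound on degrees, and it yields a rather small space of entire functions. For five explicit families of Poisson structures they reach the space $\mathcal A$ of all analytic functions with infinite radius of convergence.

Further examples are given in [HRW, EHW], but a general theory has been lacking, as Heins notes in [He]. Kontsevich's convergence conjecture [Ko01] has been proved for toric structures and a class of their deformations [LP, MPS]. In the operator-algebraic setting there are general existence theorems [Li, CT], but these do not require the quantized functions to be closed under multiplication.

In this article we show that the conclusions obtained in [BS] for the five families hold for every polynomial Poisson structure. For $\eta=0$ the pointwise product will do, so we exclude this case.

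**Theorem 1.1** (§3.4). *Let $\eta\ne0$ be any polynomial Poisson structure on $\mathbb R^d$, and let $\star$ be any star product for $\eta$ with polynomial coefficients, for instance Kontsevich's. Then $\star$ is equivalent to a star product $*$ with the following properties.*

1. *$f*g\in\mathcal P[t]$ for all $f,g\in\mathcal P$. In particular $t$ can be evaluated at any $\hbar\in\mathbb C$.*
2. *For every $\hbar\in\mathbb R$, the product $*_\hbar$ is continuous in the $\mathrm T_0$-topology and extends to its completion $\mathcal A$.*
3. *For $f,g\in\mathcal A$, the map $\mathbb R\to\mathcal A$, $\hbar\mapsto f*_\hbar g$, is smooth, with Taylor series $f*g$ at $0$.*
4. *If $\star$ is Hermitian, then complex conjugation is a ${}^*$-involution for $*_\hbar$, for every real $\hbar$.*

*In particular, $(\mathcal A,*_\hbar)$ is a strict deformation quantization of $(\mathbb R^d,\eta)$.*

The holomorphic dependence in the general theorem of [BS] can also be obtained for every $\eta$, with a topology adapted to $*$.

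**Theorem 1.2** (§3.5). *For $*$ as above there is a Fréchet space $\mathcal P\subset\mathcal B\subset\mathcal A$ on which $*_\hbar$ is a continuous product for every $\hbar\in\mathbb C$. For $f,g\in\mathcal B$, the series $f*g$ converges in $\mathcal B$ to $f*_\hbar g$, locally uniformly in $\hbar\in\mathbb C$.*

Passing to an equivalent star product cannot be avoided. For the Moyal–Weyl product, the constant term of $x^n\star_\hbar y^n$ has modulus $n!\,|\hbar/2|^n$, which rules out (2).

The proof has two parts. First we realize $\star$ as the Taylor series of a smooth family of exactly associative products on $\mathcal A$ (Theorem 3.3). We keep $t$ as an element of the algebra and choose coordinates in which $t-\hbar=O(\hbar^\infty)$. (A first-order truncation of the formal deformation, with $\hbar$-dependent norms, is used in [CT].) Then we find a dense free subalgebra and move it onto $\mathcal P$. This step is a version with parameters of the back-and-forth argument of Grivaux [Gr] and Schenke–Shkarin [SS].

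The generality has a cost. The construction is not canonical, and for real $\hbar\neq0$ the algebra $(\mathcal P,*_\hbar)$ is free on countably many generators. Our results therefore say nothing about Kontsevich's conjecture itself, and they are consistent with his expectation [Ko01] that generic brackets of degree at least three have no semi-formal quantization. We discuss what remains open in §3.6.

## 2 Star products

### 2.1 Basic notions

**Function spaces.** Let $\mathcal P=\mathbb C[x_1,\dots,x_d]$. The $\mathrm T_0$-topology is defined by the norms
$$\Big\|\sum_K f_Kx^K\Big\|_m=\sum_K|f_K|e^{m|K|},\qquad m\in\mathbb N_0 .$$
The completion for one norm is a Banach space $\mathcal A_m$, and $\mathcal A=\bigcap_m\mathcal A_m$. We write $\mathcal L(\mathcal A_m)$ for the bounded operators on $\mathcal A_m$.

**Star products.** A *star product* for $\eta$ is an associative $\mathbb C[[t]]$-bilinear product $\star=\sum_nt^nB_n$ with unit $1$, where $B_0(f,g)=fg$ and $B_1(f,g)-B_1(g,f)=\mathrm i\{f,g\}$. We always require the $B_n$ to be bidifferential operators with polynomial coefficients. An *equivalence* is a series $1+\sum_{n\geq1}t^nD_n$ of differential operators with polynomial coefficients.

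A star product is *Hermitian* if $\overline{f\star g}=\bar g\star\bar f$, with $\bar t=t$. Kontsevich's formula gives a star product for every polynomial $\eta$, and it is Hermitian when $\eta$ is real.

**Strict deformation quantization.** Following [BS, §2.1], this means a family $*_\hbar$, $\hbar\in[0,\epsilon)$, of continuous associative products on one Fréchet space of smooth functions. The space must contain $\mathcal P$ and be closed under the Poisson bracket. Moreover, $*_0$ is the pointwise product, $f*_\hbar g$ is continuous in $\hbar$, and $(f*_\hbar g-g*_\hbar f)/\mathrm i\hbar\to\{f,g\}$ as $\hbar\to0$.

**Smooth families.** Let $\mathcal S=C^\infty(\mathbb R,\mathcal A)$. Write $\hat f\in\mathcal A[[t]]$ for the Taylor series of $f\in\mathcal S$ at $0$, and put
$$\mathcal S_0=\{f\in\mathcal S\mid\hat f\in\mathcal P[[t]]\}.$$
A family of continuous linear or bilinear maps on $\mathcal A$, indexed by $\hbar\in\mathbb R$, is *smooth* if it sends constant arguments to elements of $\mathcal S$. By the Banach–Steinhaus theorem it then acts continuously on $\mathcal S$, compatibly with Taylor series.

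Let $\mathcal G$ be the group of smooth families of linear automorphisms of $\mathcal A$ which have a smooth inverse and whose Taylor series is an equivalence. We fix a smooth function $\beta\colon\mathbb R\to[0,1]$ supported in $[-1,1]$ and equal to $1$ near $0$.

### 2.2 Free subalgebras

Let $\star$ be a star product for $\eta\neq0$, and let $\Bbbk\subset\mathbb C$ be a countable field containing the coefficients of all $B_n$. Choose real numbers $\gamma_{i,n,K}$, for $i\ge1$ and $|K|\le n$, which are algebraically independent over $\Bbbk$. They can be taken as small as we please. Put
$$g_i=\sum_{n\geq0}\sum_{|K|\le n}\gamma_{i,n,K}\,t^nx^K\in\mathcal P[[t]].$$

**Lemma 2.1.** *For any $p_i\in\mathcal P[t]$ and $c_i\in\mathbb C\setminus\{0\}$, the $\star$-words in the elements $u_i=p_i+c_ig_i$ are linearly independent over $\mathbb C[[t]]$.*

*Proof.* We first show that $(\mathcal P[[t]],\star)$ satisfies no polynomial identity. It is a domain. By the Posner–Rowen theorem [MR, §13.6], a domain with a polynomial identity becomes finite-dimensional over its centre after inverting the nonzero central elements. Every element would then be algebraic over the centre.

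Take $f,g\in\mathcal P$ with $\{f,g\}\ne0$ and such an algebraic relation for $g$. Cancelling a power of $t$ and reducing modulo $t$ gives a nontrivial relation $\sum_j\zeta_jg^j=0$ whose coefficients are Casimir polynomials. Applying $\{f,-\}$ to such a relation of least degree gives one of smaller degree, a contradiction.

Next suppose that $Q(u_1,\dots,u_s)=0$ for a nonzero noncommutative polynomial $Q$ over $\mathbb C$. Let $\Bbbk'$ be generated over $\Bbbk$ by the coefficients of $Q$ and of $p_i,c_i$ for $i\le s$. Let $\Gamma_n$ be the set of $\gamma_{i,j,K}$ with $i\le s$ and $j<n$.

The transcendence degree of $\Bbbk'(\Gamma_n)/\Bbbk(\Gamma_n)$ is finite and nonincreasing in $n$, hence constant for $n\ge n_0$. By additivity of transcendence degrees, the $\gamma_{i,j,K}$ with $i\le s$ and $j\ge n_0$ are algebraically independent over $\Bbbk'(\Gamma_{n_0})$.

Each coefficient of $Q(u)$ is a polynomial over this field in finitely many of these numbers, so that polynomial is zero. Therefore $Q(u+\lambda t^ny)=0$ for all $\lambda\in\mathbb C$, all $y\in\mathcal P^s$ and all $n\ge\max(n_0,\deg y)$. The leading coefficient in $\lambda$ shows that the top homogeneous part of $Q$ vanishes on $\mathcal P^s$. Its multilinearization is then a polynomial identity of $\mathcal P[[t]]$, which is impossible.

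Finally, suppose that distinct words $W_1,\dots,W_k$ in $u_1,\dots,u_s$ are dependent over $\mathbb C[[t]]$. Since $\mathcal P[[t]]$ is torsion-free, the Capelli expression
$$\sum_{\sigma\in\mathfrak S_k}\operatorname{sgn}(\sigma)\,W_{\sigma(1)}\star u_{s+1}\star W_{\sigma(2)}\star u_{s+2}\star\dots\star W_{\sigma(k)}\star u_{s+k}$$
vanishes. This is a nontrivial relation over $\mathbb C$, contrary to what we just proved. ∎

### 2.3 Moving dense modules

**Definition 2.2.** A $\mathbb C[\hbar]$-submodule $M\subset\mathcal S_0$ is *admissible* if the following hold.

- **(A1)** $M$ has a countably infinite basis which contains $1$ and whose values at each $\hbar\in\mathbb R$ are linearly independent.
- **(A2)** For each $r$, every $f\in\mathcal S_0$ is a limit in $\mathcal S$ of elements $f'\in M$ with $f'-f=O(\hbar^r)$.

The module $\mathcal P[\hbar]$ is admissible: subtract a Taylor polynomial, divide by $\hbar^r$, and use Weierstrass approximation. Elements of $\mathcal G$ fixing $1$ preserve admissibility.

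Call a smooth family $X$ of operators *$r$-small* if its Taylor series is $O(t^r)$ and, for each $m\le r$, it has norm at most $2^{-r}$ in the Banach algebra $C^r([-r,r],\mathcal L(\mathcal A_m))$. Here we use the norm $\sum_{j\le r}\sup\|X^{(j)}\|/j!$.

Finitely many pointwise independent elements of $\mathcal S$ admit smooth *dual functionals*. These are constructed locally from finitely many coefficient functionals and glued by a partition of unity.

**Lemma 2.3.** *Let $r\geq1$, and let $f_1,\dots,f_k\in\mathcal S_0$ be linearly independent at every $\hbar$. There is an open neighbourhood $\mathcal U$ of $0$ in $\mathcal S$ with the following property.*

*Let $\delta\in\mathcal U\cap\mathcal S_0$ be $O(\hbar^{r+1})$, and let $f_1,\dots,f_k,\delta$ be independent whenever $|\hbar|\ge r$. Then some $T\in\mathcal G$, with $T-1$ $r$-small, fixes $f_1,\dots,f_{k-1}$ and sends $f_k$ to $f_k+\delta$.*

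*Proof.* Differential operators with polynomial coefficients can take arbitrary values in $\mathcal P$ on the independent polynomials $f_j(0)$. Order by order, we thus find a series $D=\sum_{n>r}t^nD_n$ of such operators with $D\hat f_j=0$ for $j<k$ and $D\hat f_k=\hat\delta$. For numbers $0<\varepsilon_n\le1$ define
$$Y(\hbar)x^K=\sum_{n>r}\beta(e^{|K|}\hbar/\varepsilon_n)\,\hbar^nD_nx^K .$$
The $j$-th derivative of the $n$-th term has $m$-th norm at most
$$C(\varepsilon_ne^{-|K|})^{n-j}(1+|K|)^Ce^{m|K|},$$
with $C$ depending only on $j,m,n$ and $D_n$. So the $n$-th term is a smooth family, is of class $C^{n-1}$ in every $\mathcal L(\mathcal A_m)$, and tends to zero there as $\varepsilon_n\to0$.

For rapidly decreasing $\varepsilon_n$, the sum $Y$ is therefore a smooth family with Taylor series $D$. It is norm-continuous in each $\mathcal L(\mathcal A_m)$, and as small as we like in $C^r(\mathbb R,\mathcal L(\mathcal A_m))$ for $m\le r$. Each $Y(\hbar)$ has finite rank.

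Let $\ell_j$ be dual to the $f_j$. Let $\beta_r$ be a cutoff supported in $[-r-1,r+1]$ and equal to $1$ near $[-r,r]$. Put
$$X=Y-\sum_{j\le k}(Yf_j)\otimes\ell_j+\beta_r\delta\otimes\ell_k .$$
Then $Xf_j=0$ for $j<k$ and $Xf_k=\beta_r\delta$, and the Taylor series of $X$ is $D$. If $\mathcal U$ and then $Y$ are chosen small enough, $X$ is $r$-small and $\|X(\hbar)\|_{\mathcal L(\mathcal A_0)}<1$ for all $\hbar$.

Thus $1+X(\hbar)$ is injective on each $\mathcal A_m$. Since $X(\hbar)$ has finite rank, it is invertible there, and the inverse is norm-continuous in $\hbar$. For $f\in\mathcal S$ and $g=(1+X)^{-1}f$, difference quotients give $g'=(1+X)^{-1}(f'-X'g)$. By induction $g$ is smooth, so $1+X\in\mathcal G$.

On $|\hbar|>r$, choose $\ell$ smoothly with $\ell(f_k)=1$ and $\ell(\delta)=\ell(f_j)=0$ for $j<k$. The transvection $1+(1-\beta_r)\delta\otimes\ell$ lies in $\mathcal G$ and is the identity near $[-r,r]$. Composing it with $1+X$ gives $T$. ∎

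**Proposition 2.4.** *If $M$ and $M'$ are admissible, there is $G\in\mathcal G$ with $GM=M'$ and $G1=1$.*

*Proof.* Call a finite tuple in an admissible module *primitive* if it is independent modulo $\hbar-z$ for every $z\in\mathbb C$. A primitive tuple is independent at every real $\hbar$. By the Smith normal form, it extends to a primitive tuple whose span contains any prescribed element.

*One step.* Suppose that $(f_1,\dots,f_k)$ is primitive in $M$ and that $(f_1,\dots,f_{k-1})$ is primitive in $M'$. Fix $r$, and take $\mathcal U$ from Lemma 2.3. By (A2) there is $f_0'\in M'$ such that $f'_0-f_k$ lies in $\mathcal U$ and is $O(\hbar^{r+1})$.

Choose basis elements $e_1,e_2,e_3$ of $M'$ not occurring in $f_1,\dots,f_{k-1},f'_0$, and put
$$f'=f_0'+\hbar^{r+1}(c_1e_1+c_2e_2+c_3e_3)$$
with small real $c_i$ and $c_1\ne0$. Then $(f_1,\dots,f_{k-1},f')$ is primitive in $M'$. For $z\ne0$ this is seen from the $e_1$-coordinate, and for $z=0$ from $f'(0)=f_k(0)$.

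Let $\lambda_i$ be functionals dual to the $e_i$ which vanish on the other basis elements involved. If $f_1,\dots,f_k,f'$ are dependent at some $\hbar\neq0$, then at that point $\lambda_1(f_k)\neq0$ and
$$(c_2,c_3)=c_1\big(\lambda_2(f_k),\lambda_3(f_k)\big)/\lambda_1(f_k).$$
As $\hbar$ varies, this excludes only a null set of pairs $(c_2,c_3)\in\mathbb R^2$. Avoiding it, we may apply Lemma 2.3 with $\delta=f'-f_k$. The tuple $(f_1,\dots,f_{k-1},f')$ is now primitive in both $TM$ and $M'$.

*Iteration.* Start with $f_1=1$ and repeat this step, using the value $r$ at the $r$-th repetition. Each step extends the common primitive tuple by one element and moves one of the two modules by an operator $T_r$. Alternate between the modules in finite runs, so that the image of each basis element of $M$ and of $M'$ eventually lies in the span of the common tuple. All later steps fix that span.

For each $s$ and $m\le s$, products of the $T_r$ with $r\ge s$ converge in $C^s([-s,s],\mathcal L(\mathcal A_m))$, and so do their inverses. The Taylor series stabilize in each order. Hence the products of the operators applied to $M$ and to $M'$ converge to elements $H,H'\in\mathcal G$.

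Both $HM$ and $H'M'$ equal the span of the infinite common tuple. We take $G=H'^{-1}H$. ∎

**Remark 2.5.** If $M$ and $M'$ have real bases as in (A1), every choice above can be made over $\mathbb R$. Then $G$ commutes with complex conjugation.

## 3 Continuity

Fix a star product $\star$ for $\eta\ne0$, so that $d\ge2$. Choose $R_n\ge1$ with
$$\deg B_n(x^K,x^J)\le|K|+|J|+R_n,\qquad \|B_n(x^K,x^J)\|_0\le R_ne^{|K|+|J|}.$$
Choose an increasing sequence $V_n\ge R_n^3+n$ and put $v_n=e^{-nV_n}$. Then $v_n$ decreases from $v_0=1$, and
$$v_{k+l}\le v_kv_l,\qquad \sum_n\kappa^nR_ne^{\kappa R_n^3}v_n<\infty\quad\text{for all }\kappa>0. \tag{3.1}$$

In §§3.1–3.3 we write $h=|\hbar|=e^{-L}$ and assume $L\ge L_0$ for a large integer $L_0$. All constants, including those implicit in $\asymp$, are independent of $L$.

### 3.1 A family of bases of $\mathbb C[t]$

Let $\nu=\nu(L)\ge4$ be smooth and nondecreasing, with $\nu\to\infty$, $\nu'\le1$, and all derivatives of positive order bounded. Put $N=\nu^{2\nu}$. We let $\nu$ grow so slowly, and take $L_0$ so large, that $N$, $1/v_{\lceil N\rceil}$ and the quantity $F(N)$ in the proof of Lemma 3.1 are at most $L$.

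For real $k\geq0$ set
$$b(k)=k^{1-1/\nu}+k/\nu,\qquad a(k)=\nu\, b(k)=k+\nu k^{1-1/\nu}.$$
The function $b$ is increasing and subadditive, and $k^{3/4}\le b(k)\le2k$ for $k\geq1$. Moreover,
$$a(k)+a(l)\le a(k+l)+b(k+l),\qquad a(k)\le k+b(k)\ \text{ for }k\ge N. \tag{3.2}$$
The first inequality follows from concavity and $\nu(2^{1/\nu}-1)\le1$. The second follows from $k^{1/\nu}\ge\nu^2$.

Fix a smooth $\chi\colon\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $k\in\mathbb N_0$ define
$$\theta_k=\chi(k-N),\qquad p_k=(t-\theta_k\hbar)^k,\qquad \lambda_k=v_kh^{a(k)},\qquad z_k=p_k/\lambda_k .$$
The $z_k$ form a basis of $\mathbb C[t]$, with $z_0=1$. We have $p_k=(t-\hbar)^k$ for $k\le N$, and $p_k=t^k$ for $k\ge N+1$.

For an $\hbar$-dependent polynomial $\alpha=\sum_j\alpha_jz_j$ put
$$|\alpha|_{m,i}=\sum_j\max_{s\le i}|\partial_L^s\alpha_j|\;h^{-mb(j)} .$$
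Only the coefficients are differentiated here, not the basis.

**Lemma 3.1.** *For all $m,i$ there are constants $C,\kappa$ such that, for all $k,l,n$,*
$$|z_kz_l|_{m,i}\le CL^Ch^{-(m+3)(b(k)+b(l))},\qquad |t^n|_{m,i}\le CL^C\kappa^nv_nh^{n/2}.$$
*For fixed $n$ and $m$, we also have $|t^n-\hbar^n|_{m,0}=O(h^\infty)$.*

*Proof.* Write
$$p_kp_l=\sum_{j\le k+l}q^j_{kl}\,\hbar^{k+l-j}p_j,\qquad t^n=\sum_{j\le n}q_n^j\,\hbar^{n-j}p_j .$$
At a given $L$, derivatives may be computed as if $\theta_k\equiv1$ for $k\le N$ and $\theta_k\equiv0$ for $k\ge N+1$. The $q$'s are then polynomials in at most one remaining $\theta$.

Only the $p_k$ with $k<N+1$ differ from $t^k$. Hence $\sum_j|q^j|$ and the corresponding sums for all $\theta$-derivatives are bounded by an increasing function $F(N)$, independently of $k,l,n$. Thus $\sum_j|\partial_L^sq^j|\le CL^C$ for $s\le i$.

The coefficient of $z_j$ in $z_kz_l$ is $q^j_{kl}$ times
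$$\rho=\hbar^{k+l-j}\lambda_j/(\lambda_k\lambda_l).$$
Differentiating $\rho$ at most $i$ times costs a factor $C(L(1+k+l))^C\le C'L^Ch^{-b(k+l)}$. So it suffices to prove $|\rho|\le L^2h^{-2b(k+l)}$ for those $j$ which occur.

If $k+l\le N$, only $j=k+l$ occurs, and $|\rho|\le h^{-b(k+l)}$ by (3.1) and (3.2).

Suppose $k+l>N$. Let $j_0$ be the sum of those among $k,l$ which are at least $N+1$. Only $j\ge j_0$ occur. A smaller index has weight $v\ge1/L$, so $v_j\le v_{j_0}\le L^2v_kv_l$. By $a(j)\geq j$ and (3.2), the exponent of $h$ in $\rho$ is at least
$$k+l-a(k)-a(l)\ge-2b(k+l).$$
This proves the first estimate.

The coefficient of $z_j$ in $t^n$ is $q_n^j\hbar^{n-j}\lambda_j$. If $n\ge N+1$, only $j=n$ occurs, so in all cases $v_j\le Lv_n$. If $\nu\ge2m$, then
$$h^{n-j+a(j)-mb(j)}\le h^{n-j+a(j)/2}\le h^{n/2}.$$
If $\nu<2m$, then $h$ is bounded below in terms of $m$, and the same quantity is at most $\kappa^nh^n$. Derivatives cost a factor $C(L(1+n))^C$, which is absorbed by enlarging $C$ and $\kappa$.

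Finally, for $n\le N$ we have $t^n-\hbar^n=\sum_{j=1}^n\binom nj\hbar^{n-j}\lambda_jz_j$. Its norm is at most $2^nh^{\nu-m}$ once $\nu\ge m$, and $\nu\to\infty$. ∎

Combining the two estimates with the Leibniz rule gives, with new constants,
$$|t^nz_kz_l|_{m,i}\le CL^C\kappa^nv_nh^{n/2}\,h^{-(m+6)(b(k)+b(l))}. \tag{3.3}$$

### 3.2 Rearranging the monomials

We now weight the monomials $x^Kz_k$ so that, although there are $d+1$ variables, they are counted like monomials in $d$ variables. Define $\psi=\psi_L$ by
$$\psi(y)=y\quad(0\le y\le Lb(1)),\qquad \psi\big(Lb(s)s^{-1/d}\big)=Lb(s)\quad(s\ge1).$$
We have $sb'(s)/b(s)\in[3/4,1]$ and $d\ge2$. So $\psi$ is well defined, and $y\psi'(y)/\psi(y)\in[1,3]$ on each piece. Consequently
$$\psi(y)\ge y,\qquad \psi(cy)\le c^3\psi(y)\ \ (c\ge1),\qquad\psi(y)\le y^3\ \ (y\ge1). \tag{3.4}$$

On $\Xi=\mathbb N_0^d\times\mathbb N_0$ put $\phi_L(K,k)=\max\{\psi(|K|),Lb(k)\}$. Then
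$$\#\{\phi_L\le y\}\asymp(1+y)^d,\qquad \phi_L\asymp\phi_{L'}\ \text{ if }|L-L'|\le1. \tag{3.5}$$
Indeed, for $y<Lb(1)$ the set consists of the pairs $(K,0)$ with $|K|\le y$. For $y=Lb(s)$ with $s\geq1$, it consists of the pairs with $k\le s$ and $|K|\le ys^{-1/d}$, and $ys^{-1/d}\ge1$. This gives the first assertion.

For the second, direct differentiation gives $|\partial_\nu b(s)|\le s/\nu\le b(s)$ for $s\ge1$. Thus $Lb(s)$ changes by a bounded factor, uniformly in $s$, when $L$ changes by at most $1$. By (3.4), so does $\psi_L$.

**Lemma 3.2.** *There are real orthogonal matrices $U_L$, with rows indexed by $\Xi$ and columns by $\mathbb N_0^d$, depending smoothly on $L$, such that:*

1. *the entry $(\xi,K)$ vanishes unless $1+\phi_L(\xi)\asymp1+|K|$;*
2. *the $L$-derivatives of each order are bounded, uniformly over all entries;*
3. *$U_Le_K=e_{(K,0)}$ for $|K|\le L-1$.*

*Proof.* For an integer $n\geq L_0$, list $\mathbb N_0^d$ by increasing $|K|$ and $\Xi$ by increasing $\phi_n$. This gives a bijection $\sigma_n\colon\mathbb N_0^d\to\Xi$, which we can take to send $K$ to $(K,0)$ for $|K|\le n$. By (3.5), $1+\phi_n(\sigma_nK)\asymp1+|K|$.

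The permutation $\tau=\sigma_n^{-1}\sigma_{n+1}$ fixes every $K$ with $|K|\le n$. It changes $1+|K|$ by a factor between $1/c$ and $c$, for an integer $c\ge2$ independent of $n$. Put
$$Y_q=\{K\mid n+1<1+|K|\le c^q\},$$
so that $Y_0\subset\tau Y_1\subset Y_2\subset\tau Y_3\subset\cdots$.

Choose a permutation $\tau'$ which fixes every $K$ with $|K|\le n$ and sends $Y_q$ onto $Y_q$ for even $q$ and onto $\tau Y_q$ for odd $q$. Then $\tau''=\tau'^{-1}\tau$ preserves $Y_q$ for odd $q$.

Regard these permutations as matrices. For each nonempty $Y_q$ in turn, change if necessary the sign of one column of $\tau'$ indexed by $Y_q\setminus Y_{q-1}$, and redefine $\tau''$ accordingly. In this way we arrange $\det(\tau'|_{Y_q})=1$ for even $q$ and $\det(\tau''|_{Y_q})=1$ for odd $q$, without disturbing the earlier determinants.

Now $\tau'$ and $\tau''$ are block diagonal with special orthogonal blocks, and $1+|K|$ varies by a factor at most $c^2$ on each block. Write $\tau'=e^{Z'}$ and $\tau''=e^{Z''}$, where $Z',Z''$ are real antisymmetric, have the same blocks, have norm at most $\pi$, and vanish on $|K|\le n$. For $n\le L\le n+1$ set
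$$U_L=\sigma_ne^{sZ'}e^{sZ''},\qquad s=1-\chi(L-n).$$
These paths join smoothly at the integers and have the required properties. ∎

### 3.3 Continuity on analytic functions

**Theorem 3.3.** *There is a smooth family $\circ_\hbar$, $\hbar\in\mathbb R$, of continuous associative products on $\mathcal A$, with unit $1$ and Taylor series $\star$.*

*For $\hbar\ne0$ there is a continuous injective homomorphism $\Phi_\hbar\colon(\mathcal A,\circ_\hbar)\to(\mathcal A[[t]],\star)$ which commutes with conjugation and satisfies $\Phi_\hbar\mathcal P=\mathcal P[t]$. For each $p\in\mathcal P[t]$, the element $\Phi_\hbar^{-1}p$ depends smoothly on $\hbar\neq0$.*

*Proof.* Let $E_\hbar$ be the space of series $\alpha=\sum\alpha_{K,k}x^Kz_k$ for which all the norms
$$\|\alpha\|_{m,\hbar}=\sum_{K,k}|\alpha_{K,k}|\,e^{m\psi(|K|)}h^{-mb(k)}$$
are finite. Since $\psi(y)\ge y$ and $z_k$ is a multiple of $t^k$ for large $k$, this space embeds continuously in $\mathcal A[[t]]$, with the product topology.

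The weights lie between $e^{m\phi_L}$ and $e^{2m\phi_L}$. By Lemma 3.2 and (3.5), each row or column of $U_L$ has only polynomially many nonzero entries. Hence $U_L$ defines an isomorphism $\Phi_\hbar\colon\mathcal A\to E_\hbar$. Moreover, $U_L$, its inverse $U_L^{\mathsf T}$, and their $L$-derivatives satisfy continuity estimates uniform in $L$. The map $\Phi_\hbar$ sends $\mathcal P$ onto $\mathcal P[t]$ and fixes polynomials of degree at most $L-1$.

*The product.* By (3.4),
$$\|B_n(x^K,x^J)\|_{m,\hbar}\le R_ne^{27mR_n^3}\,e^{(27m+1)(\psi(|K|)+\psi(|J|))}.$$
Multiply this by (3.3) and sum over $n$ using (3.1). With $m'=27m+6$ we obtain, for every $n_0\ge0$,
$$\Big\|\sum_{n\ge n_0}t^nB_n(\alpha,\alpha')\Big\|_{m,\hbar}\le CL^Ch^{n_0/2}\|\alpha\|_{m',\hbar}\|\alpha'\|_{m',\hbar}. \tag{3.6}$$
The same estimate holds for each $L$-derivative of the structure constants in the basis $x^Kz_k$.

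Taking $n_0=0$ shows that $E_\hbar$ is a subalgebra of $\mathcal A[[t]]$. We define
$$f\circ_\hbar g=\Phi_\hbar^{-1}(\Phi_\hbar f\star\Phi_\hbar g).$$
This product is associative and continuous, with unit $1$. The estimates show that it is smooth for $\hbar\ne0$, and that in each norm every $\hbar$-derivative of $f\circ_\hbar g$ is bounded by a power of $1/h$.

*The classical limit.* Fix $f,g\in\mathcal A$, and let $f_L,g_L$ be their truncations to degrees at most $L/4$. Then
$$\|f-f_L\|_m\le h^{p/4}\|f\|_{m+p}\qquad\text{for every }p,$$
and likewise for $g$. By (3.6), replacing $f,g$ by $f_L,g_L$ changes $f\circ_\hbar g$ by $O(h^\infty)$. It also changes each $B_n(f,g)$ by $O(h^\infty)$.

Fix $n_0$. For small $h$, the map $\Phi_\hbar$ fixes $f_L$, $g_L$ and all $B_n(f_L,g_L)$ with $n<n_0$. In these terms we may replace $t^n$ by $\hbar^n$, at the cost of $O(h^\infty)$, by Lemma 3.1. Estimating the other terms by (3.6) gives, in every norm,
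$$f\circ_\hbar g=\sum_{n<n_0}\hbar^nB_n(f,g)+O(L^Ch^{n_0/2}).$$
As $n_0$ is arbitrary, $f\star g$ is the asymptotic expansion of $f\circ_\hbar g$.

By Borel's lemma we may subtract an element of $\mathcal S$ with this Taylor series. The remainder $R$ is $O(h^\infty)$, and its derivatives are bounded by powers of $1/h$. On intervals of length $\varepsilon=h^p$, with $p$ large, use
$$\|R'\|\le2\varepsilon^{-1}\sup\|R\|+\varepsilon\sup\|R''\|.$$
This shows that $R'$, and inductively every derivative of $R$, is $O(h^\infty)$. So the family extends smoothly to $\hbar=0$, with Taylor series $\star$.

To obtain all real $\hbar$, precompose with a smooth function $\mathbb R\to(-e^{-L_0},e^{-L_0})$ which equals $\hbar$ near $0$ and vanishes only at $0$. The remaining assertions hold because $U_L$ and the $z_k$ are real and smooth in $\hbar\neq0$. ∎

### 3.4 Convergence on polynomials

*Proof of Theorem 1.1.* Give $\mathcal S$ the product $\circ$ of Theorem 3.3. We construct an admissible submodule which is also a subalgebra.

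*Generators.* Choose the numbers $\gamma_{i,n,K}$ of §2.2 so small that each series
$$w_i=\sum_{n,K}\gamma_{i,n,K}\,\Phi_\hbar^{-1}(t^nx^K)$$
converges in $C^\infty(\mathbb R\setminus\{0\},\mathcal A)$. Then $\Phi_\hbar w_i(\hbar)=g_i$. Write $g_i=\sum_jt^jg_{i,j}$.

Identify the indices $i$ with the pairs $(K,n)\in\mathbb N_0^d\times\mathbb N$, and set
$$u_i(\hbar)=x^K+\sum_{j\ge n}\beta(\hbar/\varepsilon_{i,j})\,\hbar^jg_{i,j}+c_i(\hbar)w_i(\hbar).$$
Here $\varepsilon_{i,j}\to0$ as $j\to\infty$, so rapidly that the sum converges in $\mathcal S$. The function $c_i$ is smooth and positive on $\mathbb R\setminus\{0\}$, and $c_iw_i$ extends to an element of $\mathcal S$ which is flat at $0$. Such a function is obtained by summing a compactly supported partition of unity on $\mathbb R\setminus\{0\}$ with sufficiently small positive coefficients.

Making these choices small enough, we have $u_i\in\mathcal S_0$ and
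$$u_{(K,n)}-x^K=O(\hbar^n),\qquad u_{(K,n)}\to x^K\ \text{ in }\mathcal S\text{ as }n\to\infty. \tag{3.7}$$

Now $\hat u_i\in\mathcal P[t]+g_i$. For $\hbar\ne0$ the sum over $j$ is finite, so $\Phi_\hbar u_i(\hbar)\in\mathcal P[t]+c_i(\hbar)g_i$. Let $W_1=1,W_2,\dots$ be the $\circ$-words in the $u_i$. Lemma 2.1 gives two facts:

- the Taylor series $\hat W_j$ are independent over $\mathbb C[[t]]$;
- the values $W_j(\hbar)$ are independent over $\mathbb C$ for every real $\hbar\ne0$.

*The subalgebra.* Let $M_j$ consist of those elements of $\mathcal S$ which, away from $0$, have the form $\sum_{l\le j}q_lW_l$ with $q_l\in\mathbb C[\hbar,\hbar^{-1}]$. Then $M=\bigcup_jM_j$ is a subalgebra of $\mathcal S_0$. It satisfies (A2), by (3.7) and the admissibility of $\mathcal P[\hbar]$.

To check (A1), expand $\hat W_1,\dots,\hat W_j$ in the monomials $x^K$. Some $j\times j$ minor of this matrix is a nonzero power series, of order $e$ say. By Cramer's rule, the coefficients $q_l$ of any element of $M_j$ have poles of order at most $e$.

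The possible coefficients $q_j$ therefore form a module $\hbar^{-e_j}\mathbb C[\hbar]$, for some $0\le e_j\le e$. Choose $s_j\in M_j$ with $q_j=\hbar^{-e_j}$, taking $s_1=1$. The $s_j$ form a basis of $M$, and their values at $\hbar\ne0$ are independent by triangularity.

If $\sum_j\mu_js_j(0)=0$ with $\mu_j\in\mathbb C$, then $\hbar^{-1}\sum_j\mu_js_j$ is smooth and so lies in $M$. This forces all $\mu_j=0$. Thus $M$ is admissible.

*The star product.* By Proposition 2.4 there is $G\in\mathcal G$ with $G\,\mathcal P[\hbar]=M$ and $G1=1$. Put
$$f*_\hbar g=G(\hbar)^{-1}\big(G(\hbar)f\circ_\hbar G(\hbar)g\big).$$
This is a smooth family of continuous associative products on $\mathcal A$. Its Taylor series $*$ is a star product, equivalent to $\star$ through the Taylor series of $G$.

Since $M$ is a subalgebra, $\hbar\mapsto f*_\hbar g$ lies in $\mathcal P[\hbar]$ for $f,g\in\mathcal P$. It therefore coincides with its Taylor series. This proves (1)–(3), and the conditions for a strict deformation quantization follow from (3). For real $\hbar\ne0$, the map $G(\hbar)$ identifies $(\mathcal P,*_\hbar)$ with the free algebra on the $u_i(\hbar)$.

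Suppose finally that $\star$ is Hermitian. Then conjugation is a ${}^*$-involution for each $\circ_\hbar$. The $u_i$ are real, so conjugation reverses words. In the list of words, replace each pair $W\ne\overline W$ by $W+\overline W$ and $\mathrm i(W-\overline W)$. The $s_j$ can then be chosen real, and Remark 2.5 gives (4). ∎

### 3.5 Holomorphic dependence on $\hbar$

Theorem 1.2 is the case $\Omega=\mathbb C$ of the next statement, which needs no bound on reductions or degrees. The proof uses the familiar diagonal argument for topologizing algebras of countable dimension.

**Proposition 3.4.** *Let $\Omega\subset\mathbb C$ be a connected open neighbourhood of $0$. Let $*$ be a star product such that each $x^K*x^J$ is the Taylor series of a polynomial with coefficients holomorphic on $\Omega$.*

*Then the products $*_\hbar$, $\hbar\in\Omega$, extend continuously to a Fréchet space $\mathcal P\subset\mathcal B\subset\mathcal A$ and form a strict deformation quantization. For $f,g\in\mathcal B$, the map $\hbar\mapsto f*_\hbar g$ is holomorphic on $\Omega$, with Taylor series $f*g$.*

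*Proof.* The products are associative on $\mathcal P$ by the identity theorem. Exhaust $\Omega$ by compact sets $\Omega_m$. For a weight $\omega$, write $\|f\|_\omega=\sum_K|f_K|\omega(K)$. Set $\omega_1(K)=e^{|K|}$ and
$$\omega_{m+1}(K)=e^{|K|}\omega_m(K)+\max_{|I|,|J|\le|K|}\ \sup_{\hbar\in\Omega_m}\|x^I*_\hbar x^J\|_{\omega_m}.$$
All weights are at least $1$. Hence
$$\|f*_\hbar g\|_{\omega_m}\le\|f\|_{\omega_{m+1}}\|g\|_{\omega_{m+1}}\qquad(\hbar\in\Omega_m).$$

Let $\mathcal B\subset\mathcal A$ be the completion for these norms. The products extend to $\mathcal B$, and $f*_\hbar g$ is a locally uniform limit of holomorphic maps. By Cauchy's formula its Taylor coefficients are continuous in $(f,g)$. By density they agree with the bidifferential operators defining $*$. In particular, $\mathcal B$ is closed under the Poisson bracket and the classical limit holds. ∎

### 3.6 Further directions

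**Convergence on all of $\mathcal A$.** We obtain smooth dependence on $\hbar$ on $\mathcal A$, but holomorphic dependence only on $\mathcal B$. We do not know whether some star product for a nonzero $\eta$ converges on all of $\mathcal A$ for $\hbar$ in a disc around $0$.

Such a product cannot satisfy $\|f*_\hbar g\|_m\le C\|f\|_m\|g\|_m$ on a disc $|\hbar|\le\varepsilon$, for any $m$. This follows by an argument in the style of Kleinecke–Shirokov and Singer–Wermer. Let $y\in[-1,1]^d$, and let $f,g\in\mathcal P$ with $g(y)=0$. The coefficient of $\hbar^n$ in $\operatorname{ad}(f)^n(g^{*n})$, evaluated at $y$, is $n!\,(\mathrm i\{f,g\}(y))^n$. Cauchy's estimate would bound this exponentially in $n$, forcing $\{f,g\}(y)=0$ and hence $\eta=0$.

**Additional structure.** We do not construct Hilbert space representations of the completed algebras. It would also be interesting to know for which $\eta$ one can take $(\mathcal P,*_\hbar)$ to be Noetherian, or the quantization to be equivariant under given symmetries.
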